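\documentclass{article}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}

\title{Fat Tails and Equilibrium Market Impact}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Glosten's limit order book with $N$ strategic insiders and an unbounded asset value. \c{C}etin and Waelbroeck conjectured that, under fat tails, an equilibrium needs enough competition among the insiders. We disprove this: any moment beyond the first guarantees an equilibrium with a monopolist, whereas competition can destroy it. A lack of competition changes the shape of the book instead. For tail index $\alpha$, market impact is a power law if $1/\alpha+1/N<1$ and exponential if $1/\alpha+1/N>1$. In the first regime we give a closed asymptotic formula for the informed demand.
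\end{abstract}

\section{Introduction}

Let $V$ be the liquidation value of an asset, with tail $\bar G(v)=\Prob[V>v]$. We assume that $V$ is integrable and has no atom at a finite endpoint of its support.\footnote{Such an atom would trade an infinite quantity; see Section \ref{SecDisc}.} Let $Z$ be an independent standard normal variable, with density $\phi$, distribution function $\Phi$ and $\bar\Phi=1-\Phi$. We write $R_\rho$ for the functions that vary regularly at $+\infty$ with index $\rho$, and $f\asymp g$ if $f/g$ eventually lies between two positive constants.

The market is that of Glosten \cite{G}, with insiders who choose their orders strategically as in \c{C}etin and Waelbroeck \cite{CW1,CW2}. An \textit{order book} is a non-decreasing, non-constant function $h$ with $\E|h(x+Z)|<\infty$ for all $x$; the $y$-th share trades at the price $h(y)$. There are $N\geq1$ insiders who know $V$ and trade through a dealer with inventory $Z$. A total order $x$ costs $\int_0^x h(y+Z)dy$, shared pro rata. The expected last price, the expected average price and an insider's marginal cost at a symmetric profile are
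\begin{equation}
k(x)=\E h(x+Z),\qquad A(x)=\int_0^1k(tx)dt,\qquad F=\frac1Nk+\frac{N-1}{N}A. \label{kAF}
\end{equation}
All three are smooth and strictly increasing. We have $A\leq F\leq k$ on $[0,\infty)$ and the reverse inequalities on $(-\infty,0]$. Following \cite[Definition 2.1]{CW1}, an \textit{equilibrium} is an order book $h$ and a real random variable $X$ such that
\begin{equation}
F(X)=V,\qquad h(y)=\left\{
\begin{array}{ll}
\E[V\mid X+Z\geq y], & y>0,\\
\E[V\mid X+Z\leq y], & y<0.
\end{array}\right. \label{Eq}
\end{equation}
Changing the variance of $Z$ only rescales quantities, and adding a constant to $V$ adds it to all prices. We take $\E V=0$ except when a specific law is written down.

\c{C}etin and Waelbroeck proved that an equilibrium exists for \textit{bounded} $V$. On the basis of numerical and formal calculations they conjectured that, for fat-tailed $V$, ``existence of equilibrium requires a sufficient amount of competition among insiders'' \cite{CW1}. In particular they predicted that there is no equilibrium for a monopolist and a Student value with tail exponent $3$. Our aim is to settle this conjecture and to find the shape of the book for large orders.

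\begin{theorem}[Existence]
\label{ThmEx}Assume
\begin{equation}
\exists r>1:\ \E|V|^r<\infty. \tag{I}
\end{equation}
Then an equilibrium exists in each of the following cases:
\begin{itemize}
\item[(a)] $N=1$;
\item[(b)] $V$ is symmetric and $N$ is arbitrary;
\item[(c)] $\E|V|^5<\infty$ and $N$ is arbitrary.
\end{itemize}
\end{theorem}

The conjecture is therefore false. Some condition beyond (I) is needed for $N\geq2$, and the reason is the opposite of the conjectured one.

\begin{theorem}[Breakdown under competition]
\label{ThmNon}Let $\bar G(v)=v^{-\alpha}$ for $v\geq1$, where $1<\alpha\leq1.01$. Then an equilibrium exists if and only if $N=1$.
\end{theorem}

To describe large orders we use the upper quantile, the expected shortfall and the mean excess of $V$,
\begin{equation*}
Q(q)=\inf\{v:\bar G(v)\leq q\},\qquad S(q)=\frac1q\int_0^qQ(t)dt,\qquad m(q)=S(q)-Q(q).
\end{equation*}
Our tail condition is that $m>0$ and
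\begin{equation}
\exists\gamma<1:\ \lim_{q\rightarrow0}\frac{m(\lambda q)}{m(q)}=\lambda^{-\gamma}\text{ for all }\lambda>0. \tag{RV}
\end{equation}
Here $\gamma$ is the usual extreme value index \cite{HF}. If $\bar G\in R_{-\alpha}$ with $\alpha>1$, then (RV) holds with $\gamma=1/\alpha$. Gaussian, exponential and lognormal values have $\gamma=0$.

\begin{theorem}[Phase transition]
\label{ThmPhase}Assume (RV). Let $(h,X)$ be any equilibrium and put $p(x)=\Prob[X>x]$. There is $\Lambda>1$ such that, for large $x$,
\begin{equation}
Q(\Lambda p(x))\leq h(x)\leq Q(p(x)/\Lambda). \label{hQ}
\end{equation}
Moreover, the following hold as $x\rightarrow\infty$.
\begin{itemize}
\item[(i)] If $N\geq2$ and $\gamma+1/N<1$, then $h=S(p)+o(m(p))$ and
\begin{equation*}
p\in R_{-\zeta},\qquad \zeta=\frac{1}{1-\gamma-1/N}.
\end{equation*}
In particular $h\in R_{\gamma\zeta}$ when $\gamma>0$.
\item[(ii)] If $N\geq2$ and $\gamma+1/N=1$, then $p$ decays faster than every power, but $\log p(x)=o(x)$.
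\item[(iii)] If $N=1$ or $\gamma+1/N>1$, then $-\log p(x)\asymp x$. In particular $\log h(x)\asymp x$ when $\gamma>0$.
\end{itemize}
\end{theorem}

In regime (i) a von Mises condition lets us identify the slowly varying factor. Let $v^\ast\leq\infty$ be the right endpoint of $V$ and put $c(v)=\E(V-v)^+$.

\begin{theorem}[Demand formula]
\label{ThmFormula}Assume that $V$ has a continuous positive density $f$ on some interval $(v_0,v^\ast)$ and that
\begin{equation}
\exists\gamma<1:\ \lim_{v\uparrow v^\ast}\frac{f(v)c(v)}{\bar G(v)^2}=\frac1{1-\gamma}. \tag{M}
\end{equation}
Then (RV) holds. If $N\geq2$ and $\gamma+1/N<1$, then for every equilibrium there is $\kappa\in(0,\infty)$ such that the informed demand satisfies
\begin{equation*}
F^{-1}(v)\sim\kappa\,\frac{\Prob[V>v]^{1/N}}{\E(V-v)^+}\qquad\text{as }v\uparrow v^\ast.
\end{equation*}
\end{theorem}

The fixed point formulation of the model and the use of regular variation in it are due to \cite{CW1,CW2}. So are the exponents in (i), which are proved there for bounded values and supported by formal and numerical calculations for unbounded ones. \c{C}etin and Lin \cite{CL} allow a random number of insiders. Their existence theorem again assumes bounded support, and they treat unbounded values numerically \cite[Remark 3.1]{CL}. \c{C}etin, Lin and Livieri \cite{CLL} study fat tails in $Z$. We know of no earlier existence proof in this model for an unbounded $V$, even a Gaussian one, nor of an earlier appearance of regimes (ii) and (iii). For a Gaussian value and one insider, (iii) gives a square-root law, $h(x)\asymp\sqrt x$.

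\section{Quantiles and Regular Variation}

Put $I(q)=\int_0^qQ(t)dt$. This function is continuous and concave on $[0,1]$, vanishes at both ends and is positive in between. The function $S$ is non-increasing, $S(1)=0$, and $S'(q)=-m(q)/q$ outside a countable set. We shall use the elementary facts
\begin{equation}
\E[V;V>v]=I(\bar G(v)),\qquad \E[V\mid B]\leq S(\Prob[B]), \label{ES}
\end{equation}
for events $B$ of positive probability, and
\begin{equation}
Q(\bar G(v))\leq v\leq Q(t\bar G(v))\qquad(0<t<1,\ 0<\bar G(v)<1). \label{Qv}
\end{equation}

The next statement collects the uniform convergence theorem, Potter's bound and Karamata's theorem \cite[Theorems 1.5.2, 1.5.6, 1.5.11]{BGT}, written at the origin.

\begin{theorem}
\label{ThmBGT}The convergence in (RV) is locally uniform in $\lambda>0$. For every $\epsilon>0$ there is $q_0>0$ such that
\begin{equation*}
m(\lambda q)\leq2m(q)\max(\lambda^{-\gamma-\epsilon},\lambda^{-\gamma+\epsilon})\qquad\text{whenever }q,\lambda q\leq q_0.
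\end{equation*}
If $\gamma>0$, then $\int_q^{q_0}m(t)dt/t\sim m(q)/\gamma$ as $q\rightarrow0$.
\end{theorem}

Let $\ell(\lambda)=(\lambda^{-\gamma}-1)/\gamma$, read as $-\log\lambda$ for $\gamma=0$. It is strictly decreasing, and $\ell$ and $(1-\gamma)\ell-1$ map $(0,\infty)$ onto the same open interval. The letter $C$ denotes constants which may change from line to line.

\begin{lemma}
\label{LemRV}Assume (RV). As $q\rightarrow0$, locally uniformly in $\lambda>0$,
\begin{equation}
\frac{S(\lambda q)-S(q)}{m(q)}\rightarrow\ell(\lambda),\qquad \frac{Q(\lambda q)-S(q)}{m(q)}\rightarrow(1-\gamma)\ell(\lambda)-1. \label{RV1}
\end{equation}
There is $\beta\in(0,1)$ such that, for small $q$ and all $0<\lambda\leq1/q$,
\begin{equation}
m(q)\geq q^C,\qquad |S(\lambda q)-S(q)|\leq Cm(q)\max(\lambda^{-\beta},\lambda^C). \label{RV2}
\end{equation}
If $\gamma>0$, then $m(q)\sim\gamma S(q)\rightarrow\infty$.
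\end{lemma}

\begin{proof}
We have $S(\lambda q)-S(q)=\int_\lambda^1m(tq)dt/t$ and $Q=S-m$. Theorem \ref{ThmBGT} then gives (\ref{RV1}) and the last claim. Potter's bound gives the first part of (\ref{RV2}). It also gives the second part when $\lambda q\leq q_0$, for any $\beta\in(\max(\gamma,0),1)$. When $\lambda q>q_0$ the remaining piece is at most $S(q_0)$, and $1\leq m(q)q^{-C}\leq m(q)(\lambda/q_0)^C$.
\end{proof}

\section{Existence of Equilibrium}

We look for the tail function of $X$. Let $\mathcal P$ be the set of non-increasing functions $p:\mathbb R\rightarrow[0,1]$, identified when equal almost everywhere. By Helly's theorem it is a compact convex subset of $L^1(\phi\,dx)$, and convergence in $\mathcal P$ is convergence almost everywhere. For $L\geq0$ and $q>0$ let
\begin{equation*}
\mathcal P_{L,q}=\{p\in\mathcal P:\ p\geq q\text{ on }(-\infty,-L),\ p\leq1-q\text{ on }(L,\infty)\}.
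\end{equation*}
For $p$ in such a set define
\begin{equation}
h_p=\frac{\phi\ast I(p)}{\phi\ast p}\ \text{ on }(0,\infty),\qquad h_p=-\frac{\phi\ast I(p)}{1-\phi\ast p}\ \text{ on }(-\infty,0), \label{hp}
\end{equation}
and $h_p(0)=0$. Let $F_p$ be obtained from $h_p$ by (\ref{kAF}). Note that $h_p\geq0$ on the right half-line and $h_p\leq0$ on the left. If $X$ is a strictly increasing function of $V$ with tail $p$, then by (\ref{ES}) the second condition in (\ref{Eq}) says exactly that $h=h_p$ off the origin.

Call a non-empty closed convex subset $\mathcal C$ of some $\mathcal P_{L,q}$ \textit{stable} if for every $p\in\mathcal C$ the set
\begin{equation*}
\Gamma(p)=\{\tilde p\in\mathcal C:\ \Prob[V>F_p(x)]\leq\tilde p(x)\leq\Prob[V\geq F_p(x)]\text{ for a.e. }x\}
\end{equation*}
is non-empty.
\medskip

\begin{proof}[Proof of Theorem \ref{ThmEx}]
By Lemma \ref{LemFix} it suffices to find a stable set.

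In case (b) take $\mathcal C=\{p\in\mathcal P:p(x)+p(-x)=1\text{ a.e.}\}\subset\mathcal P_{0,1/2}$. Since $I(1-q)=I(q)$, the functions $h_p$ and $F_p$ are odd for $p\in\mathcal C$. The average of $\Prob[V>F_p(\cdot)]$ and $\Prob[V\geq F_p(\cdot)]$ therefore lies in $\Gamma(p)$.

In cases (a) and (c) apply Lemma \ref{LemBarrier} to $V$ and to $-V$. This gives $L>0$ and $v_\pm>0$, with $\Prob[V>v_+]>0$ and $\Prob[V<-v_-]>0$, such that $F_p(-L)\leq v_+$ and $F_p(L)\geq-v_-$ for every $p$ in
\begin{equation*}
\mathcal C=\{p\in\mathcal P:\ p\geq\Prob[V>v_+]\text{ on }(-\infty,-L),\ p\leq\Prob[V\geq-v_-]\text{ on }(L,\infty)\}.
\end{equation*}
This set is closed and convex, and it contains the constant $\bar G(v_+)$. By Lemma \ref{LemBook}, $F_p$ is non-decreasing, so $\bar G(F_p)\in\Gamma(p)$.
\end{proof}

\begin{lemma}
\label{LemBook}Assume (I). For $p\in\mathcal P_{L,q}$ the function $h_p$ is non-decreasing and $\E|h_p(x+Z)|<\infty$ for all $x$. For each $x$ the map $p\mapsto F_p(x)$ is continuous on $\mathcal P_{L,q}$.
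\end{lemma}

\begin{proof}
Let $U$ be uniform on $(0,1)$ and independent of $Z$. Realize $V=Q(U)$ and put $X=\sup\{x:p(x)>U\}\in[-\infty,\infty]$. Then $\{X>x\}=\{U<p(x+)\}$, so $h_p$ is given by the conditional expectations in (\ref{Eq}).

Let $0<y<y'$. As $\bar\Phi$ is log-concave, both $V$ and $\bar\Phi(y'-X)/\bar\Phi(y-X)$ are non-increasing functions of $U$. By Chebyshev's inequality their covariance is non-negative under the probability measure proportional to $\bar\Phi(y-X)d\Prob$. This says that $h_p(y')\geq h_p(y)$. The left half-line is treated in the same way.

For $y>0$ we have $\Prob[X+Z\geq y]\geq q\bar\Phi(y+L)$, and similarly for $y<0$. H\"older's inequality gives
\begin{equation*}
|h_p(y)|\leq\|V\|_r\left(q\bar\Phi(|y|+L)\right)^{-1/r}.
\end{equation*}
Since $r>1$, the right side is integrable against $\sup_{|x|\leq M}\phi(y-x)dy$ for every $M$. If $p_n\rightarrow p$, then $h_{p_n}\rightarrow h_p$ pointwise by (\ref{hp}). Dominated convergence finishes the proof.
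\end{proof}

\begin{lemma}
\label{LemFix}Assume (I). If there is a stable set, there is an equilibrium.
\end{lemma}

\begin{proof}
The sets $\Gamma(p)$ are convex. The graph of $\Gamma$ is closed, by Lemma \ref{LemBook} and because $\Prob[V>v]$ is lower and $\Prob[V\geq v]$ upper semicontinuous in $v$. A correspondence from a compact convex subset of a Banach space to itself, with closed graph and non-empty convex values, has a fixed point \cite{Gl}. So there is $p\in\Gamma(p)$. Write $h=h_p$ and $F=F_p$.

If $h$ were constant, it would vanish, and so would $F$. Then $0<\Prob[V>0]\leq p\leq\Prob[V\geq0]<1$, so $I(p)>0$ and $h>0$ on $(0,\infty)$, a contradiction. Hence $h$ is an order book and $F$ is continuous and strictly increasing. Since $V$ has at most countably many atoms, $p=\bar G(F)$ almost everywhere.

Let $b=F(+\infty)=h(+\infty)$, so that $p(+\infty)=\Prob[V\geq b]$. If this probability were positive, (\ref{hp}) would give $b=h(+\infty)=\E[V\mid V\geq b]$. Then $V$ would have an atom at its right endpoint, which is excluded. The same argument applies at $-\infty$. Thus $V$ lies almost surely in the range of $F$. The variable $X=F^{-1}(V)$ has tail $p$, and $(h,X)$ is an equilibrium.
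\end{proof}

The next lemma prevents almost all types of insider from escaping to one side of the book. A moment condition does not control the tail at every level, but one good level is enough, and we find it by averaging.

\begin{lemma}
\label{LemBarrier}In cases (a) and (c) of Theorem \ref{ThmEx} there are $L>0$, depending only on the order of the moment, and $v_+>0$ with $\bar G(v_+)>0$, such that
\begin{equation*}
p\geq\bar G(v_+)\text{ on }(-\infty,-L)\implies F_p(-L)\leq v_+.
\end{equation*}
\end{lemma}

\begin{proof}
In case (a) put $w(y)=\phi(y+L)$. In case (c) put $r=5$ and $w(y)=\bar\Phi(y)/L$. We discard the negative part of $h_p$ and use $F=k$ in case (a) and $F(-L)\leq A(-L)$ in case (c). This gives
\begin{equation*}
F_p(-L)\leq\int_0^\infty w(y)h_p(y)dy.
\end{equation*}
Write $\delta(y)=\bar\Phi(y+L)$. We first choose $L$ so that
\begin{equation*}
\Theta:=\frac r{r-1}\int_0^\infty w(y)\delta(y)^{-1/r}dy<1.
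\end{equation*}
In case (a), $\Theta=(r/(r-1))^2\bar\Phi(L)^{1-1/r}$, so any large $L$ will do. In case (c) take $L=2$. The normal hazard rate $\phi/\bar\Phi$ has derivative less than $1$, whence $\bar\Phi(y+2)\geq2\bar\Phi(2)e^{-2y}\bar\Phi(y)$ for $y\geq0$. By H\"older's inequality,
\begin{align*}
\Theta&\leq\frac58\,(2\bar\Phi(2))^{-1/5}\int_0^\infty\left(\bar\Phi(y)e^{3y/4}\right)^{4/5}\left(e^{-y}\right)^{1/5}dy\\
&\leq\frac58\,(2\bar\Phi(2))^{-1/5}\left(\int_0^\infty\bar\Phi(y)e^{3y/4}dy\right)^{4/5}.
\end{align*}
The last integral equals $\frac43(e^{9/32}\Phi(3/4)-\frac12)<0.7$, and $2\bar\Phi(2)>0.045$. Hence $\Theta<\frac58\times1.86\times0.76<1$.

Now let $v>0$ and suppose that $p\geq\bar G(v)>0$ on $(-\infty,-L)$. With $X$ as in the proof of Lemma \ref{LemBook}, $\Prob[X+Z\geq y]\geq\bar G(v)\delta(y)$. Since $V\leq t+(V-t)^+$, it follows that $h_p(y)\leq t+c(t)/(\bar G(v)\delta(y))$ for $y>0$ and every $t$. The choice $t=v\delta(y)^{-1/r}$ gives
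\begin{equation*}
\bar G(v)F_p(-L)\leq B(v):=\int_0^\infty w(y)\left[v\bar G(v)\delta(y)^{-1/r}+\frac{c(v\delta(y)^{-1/r})}{\delta(y)}\right]dy.
\end{equation*}
With $M=\E(V^+)^r\in(0,\infty)$, Fubini's theorem yields
\begin{equation*}
\int_0^\infty v^{r-2}\,v\bar G(v)dv=\frac Mr,\qquad\int_0^\infty v^{r-2}c(\lambda v)dv=\frac{\lambda^{1-r}M}{r(r-1)}.
\end{equation*}
Therefore $\int_0^\infty v^{r-2}B(v)dv=\Theta M/r<M/r$. So there is $v_+>0$ with $0\leq B(v_+)<v_+\bar G(v_+)$, and this level has the required properties.
\end{proof}

\begin{remark}
The first order condition $F(X)=V$ does give a global best response. Suppose that $X\geq0$, that the other insiders trade $s_0=(N-1)X/N$, and that one insider brings the total to $s$. Her profit is $(s-s_0)(V-A(s))$. For $s<s_0$ it is not positive, because $A(s)\leq A(X)\leq V$. For $s>s_0$ her marginal cost $(s_0/s)A(s)+(1-s_0/s)k(s)$ is increasing, and it equals $V$ at $s=X$. The case $X\leq0$ is symmetric.
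\end{remark}

\begin{proof}[Proof of Theorem \ref{ThmNon}]
For $N=1$ apply Theorem \ref{ThmEx}(a) with $1<r<\alpha$. Let $N\geq2$ and suppose that $(h,X)$ is an equilibrium. We do not centre $V$, so $h$, $k$, $A$ and $F$ are at least $1$. With $a=\alpha/(\alpha-1)\geq101$ we have $\Prob[X>x]=F(x)^{-\alpha}$ and $\E[V;X>x]=aF(x)^{1-\alpha}$. The best ask is therefore
\begin{equation*}
h_0:=h(0+)=a\,\frac{\E F(Z)^{1-\alpha}}{\E F(Z)^{-\alpha}}.
\end{equation*}
Put $b=A(-1)$. Since $k(x)\geq h_0\Phi(x)$, we have $b\geq h_0\int_{-1}^0\Phi(x)dx>0.3h_0$.

For $x\leq-1$ we have $F(x)\leq A(x)\leq b$, and so
\begin{equation*}
\E F(Z)^{1-\alpha}\geq\Phi(-1)b^{1-\alpha}>0.15\,b^{1-\alpha}.
\end{equation*}
On the other hand $|x|A(x)=\int_x^0k\geq b$ for $x\leq-1$, and $A(x)\geq b$ for $x\geq-1$. As $N\geq2$, we also have $F\geq A/2$. Hence
\begin{equation*}
\E F(Z)^{-\alpha}\leq2^\alpha b^{-\alpha}\,\E\left[\max(1,Z)^2\right]\leq\tfrac32\,2^\alpha b^{-\alpha}<3.1\,b^{-\alpha}.
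\end{equation*}
Together these give $h_0>101\times(0.15/3.1)\times0.3\,h_0>1.4\,h_0$, which is impossible.
\end{proof}

\section{Large-Order Asymptotics}

In this section (RV) holds, $(h,X)$ is an equilibrium, and $\theta=N(1-\gamma)$. The tail $p=\bar G(F)$ of $X$ tends to zero. It is positive everywhere, since $h\leq v^\ast$ and $h$ is not constant, so that $F<v^\ast$.

We rescale around a distant point and classify the possible limits, as in the blow-up method for elliptic equations \cite{GS}. A \textit{profile} is a pointwise limit $u$ of the functions $p(x_n+\cdot)/p(x_n)$ along a sequence $x_n\rightarrow\infty$. For $g\in\{h,k,A,F\}$ we write
\begin{equation*}
\hat g_x(s)=\frac{g(x+s)-S(p(x))}{m(p(x))}.
\end{equation*}

\begin{proof}[Proof of Theorem \ref{ThmPhase}]
Suppose that (\ref{hQ}) fails for every $\Lambda$. Choose $x_n\rightarrow\infty$ with $np(x_n)<1$ at which it fails for $\Lambda=n$. By Lemma \ref{LemLimit}, along a subsequence $\hat h_{x_n}(0)$ tends to a weighted average of values of $\ell$. This limit lies in the open range of $(1-\gamma)\ell-1$. By (\ref{RV1}), (\ref{hQ}) then holds eventually along the subsequence for some fixed $\Lambda$, a contradiction.

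In cases (i) and (ii) we have $N\geq2$ and $\theta\geq1$. By Lemma \ref{LemLiouville} the only profile is $u\equiv1$. Lemma \ref{LemLimit} then gives $p(x+1)/p(x)\rightarrow1$, $\hat h_x(0)\rightarrow0$, $\hat k_x(0)\rightarrow0$ and $\hat F_x(0)\rightarrow-1$. Since $(N-1)A=NF-k$ and $xA'=k-A$,
\begin{equation}
A=S(p)-\left(\frac N{N-1}+o(1)\right)m(p),\qquad xA'\sim\frac N{N-1}m(p). \label{Aode}
\end{equation}

(i) The condition $\gamma+1/N<1$ says that $-N/(N-1)$ lies in the range of $\ell$. Let $\ell(\lambda_1)=-N/(N-1)$, so that $\lambda_1^{-\gamma}=N/((N-1)\zeta)$. By (\ref{RV1}) and (\ref{Aode}), for large $x$ the equation $S(\rho(x))=A(x)$ has a unique solution, and $\rho\sim\lambda_1p$. Near zero $S$ is locally bi-Lipschitz, so $\rho$ is locally Lipschitz and strictly decreasing. Outside a countable set,
\begin{equation*}
-\frac{x\rho'(x)}{\rho(x)}=\frac{xA'(x)}{m(\rho(x))}\rightarrow\frac N{N-1}\lambda_1^\gamma=\zeta.
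\end{equation*}
Hence $\rho$ and $p$ are in $R_{-\zeta}$. If $\gamma>0$, then $h\sim S(p)\sim m(p)/\gamma\in R_{\gamma\zeta}$.

(ii) Here $\gamma=(N-1)/N>0$ and $m\sim\gamma S$. Thus (\ref{Aode}) gives $A=o(S(p))$ and $xA'\sim S(p)\rightarrow\infty$. It follows that $A\rightarrow\infty$ and $xA'/A\rightarrow\infty$, so $A$ grows faster than every power. For large $x$ we have $A\leq S(p)\leq\E|V|/p$, which proves the first claim. The second follows from $p(x+1)/p(x)\rightarrow1$.

(iii) We claim that $u\equiv1$ is not a profile. Along a sequence with this profile, Lemma \ref{LemLimit} would give $\hat k_{x_n}(0)\rightarrow0$ and $\hat F_{x_n}(0)\rightarrow-1$. For $N=1$ this contradicts $F=k$. For $N\geq2$ we have $\gamma>(N-1)/N$, and
\begin{equation*}
\frac{A(x_n)}{S(p(x_n))}\rightarrow1-\frac{\gamma N}{N-1}<0.
\end{equation*}
Then $A(x_n)\rightarrow-\infty$, although $A$ is increasing. This proves the claim.

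It follows that for some $L$ we have $p(x+L)\leq p(x)/2$ for all $x\geq L$. Otherwise there are $z_n\geq n$ with $p(z_n+2n^2)>p(z_n)/2$. Cut $[z_n,z_n+2n^2]$ into $n$ intervals of length $2n$. On one of them $p$ varies by a factor of at most $2^{1/n}$, and the midpoints of these intervals produce the profile $u\equiv1$. So $p$ decays at least exponentially. By Lemma \ref{LemHarnack} it decays at most exponentially. If $\gamma>0$, then $Q\sim(1-\gamma)m/\gamma$, and (\ref{hQ}) gives $\log h(x)\asymp x$.
\end{proof}

\begin{lemma}
\label{LemHarnack}For all real $x$ and $s$,
\begin{equation}
e^{-C(1+|s|)}\leq\frac{p(x+s)}{p(x)}\leq e^{C(1+|s|)}. \label{Harnack}
\end{equation}
\end{lemma}

\begin{proof}
It suffices to bound $p(x-1)/p(x)$. Suppose that this ratio tends to infinity along $x_n$. Then $x_n\rightarrow\infty$ and $q_n=p(x_n)\rightarrow0$. Fix $M>1$. For large $n$ and all $z$,
\begin{equation*}
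\Prob[X+Z\geq x_n+z]\geq p(x_n-1)\bar\Phi(z+1)\geq Mq_n\bar\Phi(z+1).
\end{equation*}
We have $h(y)\leq S(\Prob[X+Z\geq y])$, by (\ref{ES}) for $y>0$ and because $h(y)\leq0$ for $y<0$. With (\ref{Qv}) this gives
\begin{equation*}
Q(q_n)\leq F(x_n)\leq k(x_n)\leq\E S\left(Mq_n\bar\Phi(Z+1)\right).
\end{equation*}
Subtract $S(q_n)$ and divide by $m(q_n)$. Since $\E\bar\Phi(Z+1)^{-\beta}<\infty$, Lemma \ref{LemRV} and dominated convergence yield
\begin{equation*}
-1\leq\E\,\ell\left(M\bar\Phi(Z+1)\right).
\end{equation*}
As $M\rightarrow\infty$ the right side decreases to $\ell(\infty)$. This equals $-1/\gamma<-1$ for $0<\gamma<1$, and $-\infty$ for $\gamma\leq0$. In both cases we have a contradiction.
\end{proof}

\begin{lemma}
\label{LemLimit}Every sequence $x_n\rightarrow\infty$ has a subsequence with a profile $u$. The profile is non-increasing, $u(0)=1$, and (\ref{Harnack}) holds with $u$ in place of $p$. Along the subsequence, pointwise,
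\begin{equation*}
\hat F_{x_n}\rightarrow(1-\gamma)\ell(u)-1,\quad\ \hat h_{x_n}\rightarrow\frac{\phi\ast(u\ell(u))}{\phi\ast u},\quad\ \hat k_{x_n}\rightarrow Ku:=\phi\ast\frac{\phi\ast(u\ell(u))}{\phi\ast u}.
\end{equation*}
If $N\geq2$, then $\ell(u)$ is bounded below and
\begin{equation}
\theta\,\ell(u)-Ku\text{ is constant on }\mathbb R. \label{LimEq}
\end{equation}
\end{lemma}

\begin{proof}
The first two assertions follow from Lemma \ref{LemHarnack} and Helly's theorem. By (\ref{Qv}), $Q(p)\leq F\leq Q(tp)$ far out, for every $t<1$. Applying (\ref{RV1}) and letting $t\uparrow1$ gives the limit of $\hat F_{x_n}$.

Put $q_n=p(x_n)$, $u_n=p(x_n+\cdot)/q_n$ and $\sigma_n=(S(q_nu_n)-S(q_n))/m(q_n)$. Then $\sigma_n\rightarrow\ell(u)$, and (\ref{hp}) reads
\begin{equation}
\hat h_{x_n}(s)=\frac{\phi\ast(u_n\sigma_n)(s)}{\phi\ast u_n(s)},\qquad s>-x_n. \label{hhat}
\end{equation}
By (\ref{RV2}) and (\ref{Harnack}), the functions $u_n$, $1/u_n$ and $|\sigma_n|$ are at most $Ce^{C|s|}$. Hence (\ref{hhat}) obeys a bound of the same form and converges as claimed.

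Next, $\hat k_x(s)=\E\hat h_x(s+Z)$, and we must bound the contribution of the sell side of the book. For $z\geq0>y$ we have $\phi(z-y)\leq e^{-z^2/2}\phi(y)$. For fixed $s$ and large $x$ it follows that
\begin{equation}
\E\left[|\hat h_x(s+Z)|;\,x+s+Z<0\right]\leq e^{-(x+s)^2/2}\,\frac{\E|h(Z)|+S(p(x))}{m(p(x))}=O(e^{-x^2/4}). \label{sell}
\end{equation}
Here we used $S(p)\leq\E|V|/p$, $m(p)\geq p^C$ and $p(x)\geq e^{-Cx}$. Dominated convergence now gives the limit of $\hat k_{x_n}$.

Let $N\geq2$. Then $(N-1)\hat A_{x_n}=N\hat F_{x_n}-\hat k_{x_n}$ converges pointwise to $\theta\ell(u)-N-Ku$. By monotonicity, $\hat k_{x_n}$ and $\hat A_{x_n}$ are locally uniformly bounded. Therefore
\begin{equation*}
\hat A_{x_n}'(s)=\frac{\hat k_{x_n}(s)-\hat A_{x_n}(s)}{x_n+s}\rightarrow0
\end{equation*}
locally uniformly. So the limit of $\hat A_{x_n}$ is constant, which is (\ref{LimEq}). Since $F\geq A$ on $[0,\infty)$, this constant is a lower bound for $(1-\gamma)\ell(u)-1$.
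\end{proof}

\begin{lemma}
\label{LemLiouville}If $N\geq2$ and $\theta\geq1$, every profile is constant.
\end{lemma}

\begin{proof}
Write $u_{[x]}=u(x+\cdot)/u(x)$. From $\ell(\lambda\mu)=\ell(\lambda)+\lambda^{-\gamma}\ell(\mu)$ we get
\begin{equation*}
\Delta(x):=Ku(x)-\ell(u(x))=u(x)^{-\gamma}\,Ku_{[x]}(0).
\end{equation*}
By (\ref{Harnack}), $Ku_{[x]}(0)$ is bounded in $x$, and it tends to zero whenever $u_{[x]}\rightarrow1$ pointwise. Thus $\Delta$ tends to zero at an end of the real line if, at that end, $u$ has a finite positive limit or $u^{-\gamma}\rightarrow0$.

One of these alternatives holds at $-\infty$. Indeed $\ell(u)$ is bounded below, so $u$ can be unbounded only if $\gamma>0$. Let $\ell_-$ be the finite limit of $\ell(u)$ at $-\infty$. Then (\ref{LimEq}) becomes
\begin{equation}
\Delta=(\theta-1)\left(\ell(u)-\ell_-\right). \label{Delta}
\end{equation}
In particular $\Delta$ is non-negative and non-decreasing.

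\textit{The case $\gamma\leq0$.} Here $\theta\geq2$. If $\gamma=0$, then $\Delta$ is bounded, so (\ref{Delta}) forces $u(+\infty)>0$. If $\gamma<0$, then either $u(+\infty)>0$ or $u^{-\gamma}\rightarrow0$. In every case $\Delta(+\infty)=0$. Hence $\Delta\equiv0$ and $u$ is constant.

\textit{The case $\gamma>0$.} Define
\begin{equation*}
\pi(x,y)=\frac{\phi(x-y)u(x)^\gamma}{\phi\ast u^\gamma(y)},\qquad\omega=\frac{(\phi\ast u^\gamma)(\phi\ast u^{1-\gamma})}{\phi\ast u}.
\end{equation*}
Then $\int\pi(x,y)dx=1$ and $\pi(x,y)\leq Ce^{C|x-y|}\phi(x-y)$. Both $u^\gamma$ and $u^{1-\gamma}$ are non-increasing. By Chebyshev's inequality $\omega\leq1$, and equality at a single point forces $u$ to be constant. Since $1+\gamma Ku=\phi\ast(\phi\ast u^{1-\gamma}/\phi\ast u)$, the inequality $\Delta\geq0$ reads
\begin{equation*}
\int\pi(x,y)\omega(y)dy\geq1\qquad\text{for all }x.
\end{equation*}
Integrate this over $x\in[a,b]$ and subtract $\int_a^b\omega(y)dy=\int_a^b\int\pi(x,y)\omega(y)dx\,dy$. The result is
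\begin{equation}
\int_a^b(1-\omega(y))dy\leq J(a)-J(b), \label{flux}
\end{equation}
where
\begin{equation*}
J(s)=\iint\pi(x,y)\omega(y)\left(\mathbf 1_{x>s}-\mathbf 1_{y>s}\right)dx\,dy.
\end{equation*}
The integrand of $J(s)$ vanishes unless $s$ lies between $x$ and $y$. On that set $e^{C|x-y|}\phi(x-y)$ has a finite integral which does not depend on $s$. So $J$ is bounded, and by (\ref{flux}) $1-\omega$ is integrable on $\mathbb R$.

Choose $a_n\rightarrow-\infty$ with $\omega(a_n)\rightarrow1$, such that $u_{[a_n]}$ converges pointwise. The limit gives equality in Chebyshev's inequality, so it is identically $1$. By dominated convergence and symmetry,
\begin{equation*}
J(a_n)\rightarrow\iint\phi(x-y)\left(\mathbf 1_{x>0}-\mathbf 1_{y>0}\right)dx\,dy=0.
\end{equation*}
In the same way $J(b_n)\rightarrow0$ for some $b_n\rightarrow+\infty$. Now (\ref{flux}) gives $\omega\equiv1$, and $u$ is constant.
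\end{proof}

\section{Examples}

Each law below satisfies (M), and by Theorem \ref{ThmEx} each has an equilibrium for every $N$. The asymptotics hold for all equilibria.

\subsection{Sanity Check: Uniform Values}

For $V$ uniform on $[-1,1]$ we have $\bar G(v)=(1-v)/2$, $c(v)=(1-v)^2/4$ and $\gamma=-1$. For $N\geq2$, Theorem \ref{ThmFormula} gives
\begin{equation*}
1-F(x)\sim\text{const}\times x^{-N/(2N-1)}.
\end{equation*}
Since $p=(1-F)/2$, this agrees with the index $\zeta=1/(2-1/N)$ of Theorem \ref{ThmPhase}.

\subsection{Gaussian and Lognormal Values}

For standard normal $V$ we have $\gamma=0$ and $Q(q)\sim\sqrt{2\log(1/q)}$. If $N\geq2$, then
\begin{equation*}
F^{-1}(v)\sim\text{const}\times v^{2-1/N}e^{(1-1/N)v^2/2},\qquad h(x)\sim\sqrt{\frac{2N}{N-1}\log x}.
\end{equation*}
If $N=1$, part (iii) of Theorem \ref{ThmPhase} and (\ref{hQ}) give $h(x)\asymp\sqrt x$. If instead $\log V$ is standard normal, the same two statements about $h$ hold for $\log h$.

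\subsection{Student Values}

Let $V$ have a Student distribution with $\alpha>1$ degrees of freedom, so that $\gamma=1/\alpha$. Then
\begin{equation*}
\begin{array}{ll}
h(x)\sim\text{const}\times x^{1/(\alpha-1-\alpha/N)} & \text{if }N>\alpha/(\alpha-1),\\[2pt]
\log h(x)\asymp x & \text{if }N<\alpha/(\alpha-1).
\end{array}
\end{equation*}
The first line follows from Theorem \ref{ThmFormula} and $h\sim S(p)\sim F/(1-\gamma)$. For $\alpha=3$ and $N\geq2$ the exponent is $N/(2N-3)$, which tends to $1/2$ as predicted in \cite{CW1}. The case $\alpha=3$, $N=1$ is the one in which \cite{CW1} found no equilibrium. An equilibrium does exist, and its prices grow exponentially with depth.

\section{A Further Example and Discussion}\label{SecDisc}

Several results of \cite{CW1} assume that the fixed point equation $p=\bar G(F_p)$ has a unique solution. This can fail for bounded symmetric $V$. As in \cite[Example 3.2]{CW1}, we allow the extreme types to trade infinite quantities.

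Let $N\geq2$, and let $V$ equal $\pm1$ with probability $\epsilon$ each and $0$ otherwise. If type $0$ trades $-L$, then $p=1-\epsilon$ on $(-\infty,-L)$ and $p=\epsilon$ on $(-L,\infty)$. By (\ref{hp}),
\begin{equation*}
h_p(y)=\frac{\epsilon\,\mathbf 1_{y>0}}{\epsilon+(1-2\epsilon)\bar\Phi(y+L)}-\frac{\epsilon\,\mathbf 1_{y<0}}{\epsilon+(1-2\epsilon)\Phi(y+L)}.
\end{equation*}
This $p$ is a fixed point exactly when the continuous function $\chi(L)=F_p(-L)$ vanishes. By symmetry $\chi$ is odd, so $L=0$ is a solution. Since $k(x)\leq\Phi(x)-\epsilon\bar\Phi(x)$, we have $\chi(L)\leq A(-L)\leq-\epsilon+O(1/L)$, which is negative for large $L$. Now take $L$ with $\bar\Phi(L)=\epsilon$, so that $L\sim\sqrt{2\log(1/\epsilon)}$ as $\epsilon\rightarrow0$. Then $h_p\geq1/2$ on $(0,\infty)$, and for $x\geq-L$,
\begin{equation*}
k(x)\geq\frac12\Phi(x)-\int_0^1\frac{\epsilon\,dt}{\epsilon+(1-2\epsilon)t}.
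\end{equation*}
Hence $\chi(L)\geq(4L)^{-1}\int_{-L}^0\Phi-O(\epsilon\log(1/\epsilon))$, which is positive for small $\epsilon$. For such $\epsilon$ there are at least three fixed points, two of them asymmetric.

The mechanism is the one behind Theorem \ref{ThmNon}. A high ask raises the average price received by sellers, because their orders may offset the dealer's inventory. Competing insiders then sell more, which makes buy orders more informative and supports the high ask.

Two finer questions remain open. For asymmetric $V$ and $N\geq2$ we do not know the least moment that guarantees existence; Theorems \ref{ThmEx} and \ref{ThmNon} place its order between $1.01$ and $5$. In regime (iii) we have determined $-\log p(x)$ only up to constant factors. Inserting $u(s)=e^{-\lambda s}$ in the limit equation suggests that $-\log p(x)\sim\lambda x$, where $N(1-\gamma)=e^{-\gamma(1-\gamma)\lambda^2}$ for $\gamma\neq0$ and $\lambda=1$ for $\gamma=0$. We have not proved this.

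\section{Appendix}

\begin{proof}[Proof of Theorem \ref{ThmFormula}]
Near zero, $Q$ is the $C^1$ inverse of $\bar G$, and $m(\bar G(v))=c(v)/\bar G(v)$. So (M) and $m'=-m/q-Q'$ give
\begin{equation}
-\frac{qQ'(q)}{m(q)}\rightarrow1-\gamma,\qquad\frac{qm'(q)}{m(q)}\rightarrow-\gamma. \label{vM}
\end{equation}
The second limit implies (RV). Now let $N\geq2$ and $\theta=N(1-\gamma)>1$. Put
\begin{equation*}
\delta(x)=\log\frac{p(x)}{p(x+1)},\qquad\Omega(x)=\sup_{x'\geq x}\delta(x').
\end{equation*}
The function $\delta$ is bounded by (\ref{Harnack}), and $\Omega(x)\rightarrow0$ by Theorem \ref{ThmPhase}(i). We first show that $\Omega(x)=O(1/x)$.

Fix $1/\theta<\vartheta<\tau<1$. For large $x$ let $\eta=\Omega(\tau x)+1/x$ and $d(s)=\log(p(x)/p(x+s))$. If $x+s\geq\tau x$, then $|d(s)|\leq\eta(1+|s|)$. Otherwise $|s|\geq(1-\tau)x$ and (\ref{Harnack}) applies. So for all $s$,
\begin{equation*}
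|d(s)|\leq C\min\left(\eta(1+s^2),\,1+|s|\right).
\end{equation*}
Let $\sigma(t)=(S(e^{-t}p(x))-S(p(x)))/m(p(x))$. Using (\ref{vM}) for $|t|\leq1$ and (\ref{RV2}) for $|t|>1$, we have $\sigma(t)=t+O(t^2e^{C|t|})$, uniformly for large $x$. Consequently
\begin{equation*}
e^{-d(s)}\sigma(d(s))=d(s)+O(\eta^2e^{C|s|}),\qquad e^{-d(s)}=1+O(\eta e^{C|s|}).
\end{equation*}
Insert this in (\ref{hhat}), whose denominator is at least $e^{-C(1+|s|)}$. We obtain $\hat h_x(s)=\phi\ast d(s)+O(\eta^2e^{C|s|})$ for $s>-x$. Convolving once more, and using (\ref{sell}) and $\eta\geq1/x$, we find
\begin{equation}
\hat k_x(s)=\E\,d(s+\sqrt2Z)+O(\eta^2),\qquad s\in\{0,1\}. \label{klin}
\end{equation}
In particular
\begin{equation*}
\hat k_x(1)-\hat k_x(0)=\E\,\delta(x+\sqrt2Z)+O(\eta^2)\leq\eta+O(\eta^2).
\end{equation*}
For large $x$ we have $F=Q(p)$, so (\ref{vM}) gives $\hat F_x(1)-\hat F_x(0)=(1-\gamma+o(1))\delta(x)$. By (\ref{Aode}), $\hat A_x(1)-\hat A_x(0)=O(1/x)$. The identity $NF=k+(N-1)A$ therefore yields
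\begin{equation*}
(\theta+o(1))\delta(x)\leq(1+o(1))\eta+C/x.
\end{equation*}
Thus $\delta(x)\leq\vartheta\,\Omega(\tau x)+C/x$ for large $x$. The right side is non-increasing in $x$, so it also bounds $\Omega(x)$. Hence
\begin{equation*}
x\Omega(x)\leq\frac\vartheta\tau\,(\tau x)\Omega(\tau x)+C.
\end{equation*}
Since $\vartheta<\tau$, iteration shows that $x\Omega(x)$ is bounded.

It follows that $\eta=O(1/x)$, and (\ref{klin}) gives $\hat k_x(0)=O(1/x)$. As $\hat F_x(0)=-1$,
\begin{equation}
D:=F-A=\frac{k-F}{N-1}=\frac{m(p)}{N-1}\left(1+O(1/x)\right). \label{D}
\end{equation}
We have $xA'=k-A=ND$, and therefore $(\log(x^ND))'=F'/D$. Put
\begin{equation*}
W=F'/m(p)=-(\log c(F))'\geq0.
\end{equation*}
By (\ref{D}),
\begin{equation*}
\frac d{dx}\log\left(x^ND\,c(F)^{N-1}\right)=\frac{F'}{D}-(N-1)W=O\left(W(x)/x\right).
\end{equation*}
By (\ref{vM}), $\int_x^{x+1}W=O(\delta(x))=O(1/x)$, so $W(x)/x$ is integrable at infinity. Hence $x^ND\,c(F)^{N-1}$ has a finite positive limit. Finally $(N-1)D\sim m(p)=c(F)/\bar G(F)$, so that
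\begin{equation*}
\frac{x^N\,c(F(x))^N}{\bar G(F(x))}\rightarrow\kappa^N
\end{equation*}
for some $\kappa\in(0,\infty)$. Setting $x=F^{-1}(v)$ completes the proof.
\end{proof}

\end{document}
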